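# A short proof of Bălibanu's theorem on regular centralizers in the wonderful compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bălibanu proved that the closure of a regular centralizer in the wonderful compactification is isomorphic to the closure of a general orbit of that centralizer in the flag variety, and that their homogeneous coordinate rings agree. Her proof rests on a theorem of Ginzburg obtained from the geometric Satake equivalence. We give a short proof from classical Lie theory. The isomorphism of varieties is an explicit formula. The isomorphism of rings follows from this formula and one application of Bott's theorem.

## 1. Introduction

### The theorem

Let $G$ be a connected semisimple complex group with maximal torus $T$, simple roots $\alpha_1,\dots,\alpha_l$ and simple root vectors $e_i$. Put $e=\sum e_i$. Let $B=TN$ be the Borel subgroup of the **negative** roots, and write $g\cdot y$ for the adjoint action. The height of $\sum k_i\alpha_i$ is $\operatorname{ht}(\sum k_i\alpha_i)=\sum k_i$, and $\nu\le\lambda$ means that $\lambda-\nu\in\sum\mathbb Z_{\ge0}\alpha_i$.

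For dominant $\mu$, let $V_\mu$ be the irreducible module of highest weight $\mu$, and let $v_\mu^*\in V_\mu^*$ be a lowest weight vector. Thus $v_\mu^*\circ b=\mu(b)v_\mu^*$ for $b\in B$.

Fix a regular dominant character $\lambda$ of $T$. The flag variety $G/B$ embeds in $\mathbb P(V_\lambda^*)$ by $gB\mapsto[gv_\lambda^*]$. The wonderful compactification $\overline G$ of the adjoint group is the closure of the image of $G$ in $\mathbb P(\operatorname{End}V_\lambda)$ [DP]. The section rings of these embeddings are
$$R[G/B]=\bigoplus_{d\ge0}V_{d\lambda},\qquad R[\overline G]=\bigoplus_{d\ge0}\ \bigoplus_{\mu\le d\lambda}V_\mu^*\otimes V_\mu .$$
Here $u\in V_{d\lambda}$ is the function $g\mapsto v_{d\lambda}^*(g^{-1}u)$ on $G$, and $\xi\otimes u$ is the function $g\mapsto\xi(gu)$. Sections multiply as functions. For a closed subvariety $Y$ of either space, $R[Y]$ denotes the quotient by the ideal of sections vanishing on $Y$.

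For regular $x\in\mathfrak g$ and $h\in G$, let $\overline{G^x}\subset\overline G$ be the closure of the image of the centralizer $G^x$. Let $P_{x,h}\subset G/B$ be the closure of the $G^x$-orbit of $hB$. The Peterson variety is $P_{e,1}$.

After conjugation, the Jordan decomposition of $x$ is $x=x_s+e_I$. Here $x_s\in\mathfrak t$, its centralizer $L$ is the Levi subgroup with simple roots $\{\alpha_i\}_{i\in I}$, and $e_I=\sum_{i\in I}e_i$. Then $G^x=L^{e_I}$. Decompose $V_\lambda$ into irreducible $L$-modules. Following [Ba1, Definition 5.1], call $hB$ *general* if $hv_\lambda^*$ is nonzero on the highest weight vector of every summand. For $x=e$, the base point $B$ is general.

**Theorem** ([Ba1, Theorems 4.1 and 5.2]). *If $hB$ is general, the maps $u\mapsto hv_{d\lambda}^*\otimes u$, for $u\in V_{d\lambda}$, induce an isomorphism of graded algebras*
$$R[P_{x,h}]\xrightarrow{\ \sim\ }R[\overline{G^x}].$$
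*In particular $\overline{G^x}\cong P_{x,h}$, and $\overline{G^e}$ is isomorphic to the Peterson variety.*

Taking $G$ adjoint gives the setting of [Ba1]. Taking $G$ simply connected allows every regular dominant weight.

### Previous work

To my knowledge, the only proof of the full statement is the original one. It rests on two inclusions of annihilators in $U(\mathfrak g^e)$ [Ba1, Lemmas 4.3 and 4.10]. Both come from Ginzburg's description of the cohomology of affine Schubert varieties [Gi], which uses geometric Satake and the purity of intersection cohomology. Bălibanu remarks that she could find no direct algebraic proof of the first inclusion. That inclusion also follows from the cyclicity theorem of Feigin, Frenkel and Rybnikov [FFR, Theorem B], which uses opers and the center at the critical level.

Bălibanu later identified $\overline{G^x}$ with a Hessenberg variety, in families, using a Whittaker reduction of the logarithmic cotangent bundle of $\overline G$ [Ba2]; see also Crooks and Röser [CR]. That identification concerns one orbit closure for each $x$, and does not assert the isomorphism of rings above.

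### What is new

The contribution of this paper is the proof. It has two new ingredients.

* **An explicit formula (Lemma 1).** On its own, with no cohomology, it identifies $\overline{G^e}$ with the Peterson variety and $\overline{G^x}$ with a generic orbit closure (Proposition 2).
* **A lifting lemma (Lemma 3).** It is proved by comparing two height estimates. Together with the formula, it replaces both uses of Ginzburg's theorem.

The final reduction, by degeneration and restriction to $L$, follows the plan of [Ba1] in shortened form and is proved in full. No result of [Ba1], [Ba2], [Gi] or [FFR] is used. Nor do we assume that $R[\overline{G^x}]$ is generated in degree one.

## 2. Classical facts

Besides elementary highest weight theory, we use the following two facts. They hold for every connected reductive group, as do the proofs of Lemma 1, Lemma 3 and Proposition 4. We will need this generality for $L$.

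**(K) Kostant's slice** ([Ko2, Theorem 1.2], [Ko1, Theorem 8]). There is an affine subspace $\mathcal S\subset e+\mathfrak b$ containing $e$ such that the action map $N\times\mathcal S\to e+\mathfrak b$ is an isomorphism of varieties. Every regular element of $\mathfrak g$ is conjugate to an element of $\mathcal S$.

**(B) Borel–Weil–Bott** ([Bo]; see [Ja, I.3.4, I.4.8, II.5.5]). For a finite-dimensional $B$-module $E$, put $H^i(E)=H^i(G/B,\,G\times_BE)$. For a $G$-module $U$ we have
$$\operatorname{Hom}_G(U,H^0(E))=\operatorname{Hom}_B(U,E),\qquad H^i(U\otimes E)=U\otimes H^i(E).$$
Also $H^{>0}(\mathbb C_\lambda)=0$ and $H^0(\mathbb C_\lambda)=V_\lambda$, with evaluation at the base point given by $v_\lambda^*$. Let $\rho$ be half the sum of the positive roots. If $V_\mu$ occurs in $H^i(E)$, then
$$\mu+\rho=w(\nu+\rho)\tag{1}$$
for some weight $\nu$ of $E$ and some Weyl group element $w$ of length $\ell(w)=i$. This is Bott's theorem applied to a composition series of $E$.

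## 3. The formula

Consider the $B$-submodule
$$\mathfrak m=\mathfrak b\oplus\bigoplus_i\mathbb Ce_i\subset\mathfrak g .$$
By (K), the subset $B\cdot\mathcal S=T\cdot(e+\mathfrak b)$ is dense in $\mathfrak m$. This open set also appears in [AC].

**Lemma 1.** *Let $U$ be a finite-dimensional $G$-module whose weights are all $\le\lambda$. There is a polynomial map $A:\mathfrak m\to\operatorname{End}U$ such that*
$$A(b\cdot s)=\lambda(b)\,b^{-1}\qquad(b\in B,\ s\in\mathcal S).$$

*Proof.* By (K), there is a morphism $\kappa:e+\mathfrak b\to N$ with $\kappa(n\cdot s)=n$. Write $y\in\mathfrak m$ as
$$y=\sum_i z_ie_i+y_0+\sum_{\beta>0}y_{-\beta},\qquad y_0\in\mathfrak t,\quad y_{-\beta}\in\mathfrak g_{-\beta}.$$
For $\beta=\sum k_i\alpha_i\ge0$, put $z^\beta=\prod z_i^{k_i}$. For $u\in U$ of weight $\nu$, define
$$\bar y=e+y_0+\sum_{\beta>0}z^\beta y_{-\beta},\qquad A(y)u=z^{\lambda-\nu}\,\kappa(\bar y)^{-1}u .$$
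This is polynomial in $y$ because $\nu\le\lambda$.

Suppose that $y=tn\cdot s$ with $t\in T$, $n\in N$ and $s\in\mathcal S$. Then $z_i=\alpha_i(t)$, so $\bar y=t^{-1}\cdot y=n\cdot s$. Hence
$$A(y)u=\lambda(t)\nu(t)^{-1}n^{-1}u=\lambda(t)(tn)^{-1}u.\qquad\square$$

In particular $A=1$ on $\mathcal S$. By density,
$$A(b\cdot y)=\lambda(b)A(y)b^{-1}\qquad(b\in B,\ y\in\mathfrak m).\tag{2}$$

The next proposition is not needed for the proof of the Theorem. It shows that the formula already gives the geometric statement.

**Proposition 2.** *Let $G$ be semisimple, let $x\in\mathcal S$, and take $U=V_\lambda$ in Lemma 1. Then*
$$\theta(gB)=\big[A(g^{-1}\cdot x)\,g^{-1}\big]$$
*is an isomorphism $P_{x,1}\to\overline{G^x}$. Moreover, $\overline{G^x}\cong P_{x,h}$ for all $hB$ in a dense open subset of $G/B$.*

*Proof.* The closed condition $g^{-1}\cdot x\in\mathfrak m$ holds on $G^xB/B$, hence on $P_{x,1}$. We have $v_\lambda^*\circ A(y)=v_\lambda^*$ on $B\cdot\mathcal S$, hence on all of $\mathfrak m$. So $A$ never vanishes, and by (2) the formula defines a morphism $\theta:P_{x,1}\to\mathbb P(\operatorname{End}V_\lambda)$.

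Consider the linear projections $\pi_h[a]=[(hv_\lambda^*)\circ a]$. The projection $\pi_1$ is defined on the image of $\theta$, and $\pi_1\theta(gB)=[gv_\lambda^*]$ is the given embedding of $P_{x,1}$. Since $P_{x,1}$ is projective, $\theta$ is a closed embedding. For $g\in G^x$ we have $\theta(gB)=[g^{-1}]$, so its image is $\overline{G^x}$.

Thus $\pi_1$ is everywhere defined and a closed embedding on the projective variety $\overline{G^x}$. Both conditions are open in families (for the second, see [EGA, 4.6.7]), so they hold for $\pi_h$ when $hB$ lies in a neighborhood of $B$. Since $\pi_h[g]=[g^{-1}hv_\lambda^*]$, the image of $\overline{G^x}$ under $\pi_h$ is $P_{x,h}$. $\square$

By (K), the last assertion holds for every regular $x$.

## 4. The lifting lemma

**Lemma 3.** *Let $U$ be a finite-dimensional $G$-module. Every $B$-homomorphism $U\to\mathbb C[\mathfrak m]\otimes\mathbb C_\lambda$ lifts to a $G$-homomorphism $U\to\mathbb C[\mathfrak g]\otimes V_\lambda$ along the map $(\text{restriction})\otimes v_\lambda^*$.*

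*Proof.* Put $M_p=S^p\mathfrak m^*\otimes\mathbb C_\lambda$. By (B) and complete reducibility, it suffices to show that $S^p\mathfrak g^*\otimes V_\lambda\to H^0(M_p)$ is onto for every $p$. We know that $H^0(M_0)=V_\lambda$ and $H^{>0}(M_0)=0$. It is therefore enough to prove, by induction on $p\ge1$, that the following $G$-modules vanish:
$$Q^0=\operatorname{coker}\big(\mathfrak g^*\otimes H^0(M_{p-1})\to H^0(M_p)\big),\qquad Q^i=H^i(M_p)\quad(i>0).$$

Let $\mathfrak m^\perp$ be the kernel of $\mathfrak g^*\to\mathfrak m^*$. The Koszul complex of this surjection, twisted by $\mathbb C_\lambda$, is an exact sequence of $B$-modules
$$0\to\Lambda^p\mathfrak m^\perp\otimes\mathbb C_\lambda\to\Lambda^p\mathfrak g^*\otimes M_0\to\dots\to\mathfrak g^*\otimes M_{p-1}\to M_p\to0 .$$
By induction and (B), the $p$ middle terms have no higher cohomology. Splitting the complex into short exact sequences gives
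$$Q^i\cong H^{p+i}(\Lambda^p\mathfrak m^\perp\otimes\mathbb C_\lambda)\qquad(i\ge0).\tag{3}$$
Suppose that $V_\mu$ occurs in some $Q^i$. We estimate $\operatorname{ht}(\lambda-\mu)$ from each side of (3).

*The left side.* The module $V_\mu$ occurs in $H^i(M_p)$. By (1), $\mu+\rho$ is the dominant conjugate of $\nu+\rho$ for a weight $\nu$ of $M_p$, so $\mu\ge\nu$. Every weight of $\mathfrak m^*$ has height at least $-1$. Therefore
$$\operatorname{ht}(\lambda-\mu)\le\operatorname{ht}(\lambda-\nu)\le p .$$

*The right side.* The weights of $\mathfrak m^\perp$ are the negatives of the non-simple positive roots, each occurring once. So (1) gives
$$\mu+\rho=w\Big(\lambda+\tfrac12\sum_{\beta\in\Sigma}\beta\Big),\qquad\ell(w)=p+i,$$
where $\Sigma$ is obtained from the set of positive roots by changing the signs of $p$ non-simple ones. The set $w\Sigma$ contains exactly one root from each pair $\pm\beta$. Hence
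$$\lambda-\mu=(\lambda-w\lambda)+\sum_{\beta>0,\ -\beta\in w\Sigma}\beta .$$
Since $\lambda$ is regular dominant, each successive letter of a reduced word for $w$ lowers it by a positive integer multiple of a simple root. Thus $\operatorname{ht}(\lambda-w\lambda)\ge\ell(w)\ge p$. The remaining sum is nonempty, because $\Sigma$ contains every simple root and $w\ne1$ makes some simple root negative. Therefore
$$\operatorname{ht}(\lambda-\mu)\ge p+1 .$$

The two estimates contradict each other, so every $Q^i$ is zero. $\square$

The use of Koszul complexes together with Bott's theorem goes back to the work of Hesselink [He] and Broer [Br] on the cotangent bundle of $G/B$, where $\mathfrak n$ takes the place of $\mathfrak m$.

## 5. Proof of the Theorem

For $x\in\mathfrak g$ and $\eta\in V_\lambda^*$, define two finite-dimensional spaces of functions on $G^x$:
$$F_x(\eta)=\{g\mapsto\eta(gu):u\in V_\lambda\},$$
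$$E_x(\lambda)=\operatorname{span}\{g\mapsto\xi(gu):\mu\le\lambda,\ \xi\in V_\mu^*,\ u\in V_\mu\}.$$
Clearly $F_x(\eta)\subset E_x(\lambda)$. We use the same notation with $d\lambda$ in place of $\lambda$.

**Proposition 4.** *Let $G$ be connected reductive and $\lambda$ regular dominant.*

(a) *If $x\in\mathcal S$, then $F_x(v_\lambda^*)=E_x(\lambda)$.*

(b) *If $\eta\in V_\lambda^*$ is nonzero on the highest weight vector, then $F_e(\eta)=E_e(\lambda)$.*

*Proof.* (a) Let $\mu\le\lambda$ and $\xi\in V_\mu^*$, and apply Lemma 1 to $U=V_\mu$. By (2), the map $u\mapsto\big(y\mapsto\xi(A(y)u)\big)$ is a $B$-homomorphism $V_\mu\to\mathbb C[\mathfrak m]\otimes\mathbb C_\lambda$. Its lift from Lemma 3 is a $G$-equivariant polynomial map $\phi:\mathfrak g\to\operatorname{Hom}(V_\mu,V_\lambda)$ with
$$v_\lambda^*\circ\phi(y)=\xi\circ A(y)\qquad(y\in\mathfrak m).$$
Now $A(x)=1$, and $\phi(x)$ commutes with $G^x$ by equivariance. So for $g\in G^x$,
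$$\xi(gu)=v_\lambda^*\big(\phi(x)gu\big)=v_\lambda^*\big(g\,\phi(x)u\big).$$

(b) Let $\gamma:\mathbb C^\times\to T$ be the sum of the positive coroots. Then $\gamma(t)\cdot e=t^2e$, so $\gamma(t)$ normalizes $G^e$. Consequently the functionals
$$\eta_t=\lambda(\gamma(t))\,\eta\circ\gamma(t)^{-1}$$
satisfy $\dim F_e(\eta_t)=\dim F_e(\eta)$. On the $\nu$-weight space, $\eta_t=t^{2\operatorname{ht}(\lambda-\nu)}\eta$. So $\eta_t$ tends to a nonzero multiple of $v_\lambda^*$ as $t\to0$.

The number $\dim F_e(\eta_t)$ is the rank of a linear map $V_\lambda\to E_e(\lambda)$ that depends linearly on $\eta_t$. Rank cannot increase in a limit. Thus, by (a),
$$\dim F_e(\eta)\ge\dim F_e(v_\lambda^*)=\dim E_e(\lambda).\qquad\square$$

**Proof of the Theorem.** Restriction to $G^x$ identifies $R[\overline{G^x}]_d$ with $E_x(d\lambda)$. The value of a section $u\in V_{d\lambda}$ at $g^{-1}h$ is $(hv_{d\lambda}^*)(gu)$. Letting $g$ run over $G^x$ therefore identifies $R[P_{x,h}]_d$ with $F_x(hv_{d\lambda}^*)$.

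These identifications respect products, and they turn the map in the Theorem into the inclusion
$$F_x(hv_{d\lambda}^*)\subset E_x(d\lambda).\tag{4}$$
So the map is a well-defined injective homomorphism. It remains to prove equality in (4). For $d=0$ both sides are $\mathbb C$.

*Reduction to $d=1$.* For a space $F$ of functions, let $F^d$ be the span of the $d$-fold products. The multiplication map $V_\lambda^{\otimes d}\to V_{d\lambda}$ is nonzero and equivariant, hence onto. Therefore
$$F_x(hv_{d\lambda}^*)=F_x(hv_\lambda^*)^d$$
for all $x$ and $h$. For $s\in\mathcal S$, Proposition 4(a), applied to $d\lambda$ and to $\lambda$, now gives
$$E_s(d\lambda)=F_s(v_{d\lambda}^*)=F_s(v_\lambda^*)^d=E_s(\lambda)^d.$$
Conjugation preserves the space of matrix coefficients of each $V_\mu$. So (K) gives $E_x(d\lambda)=E_x(\lambda)^d$ for every regular $x$. Hence it suffices to treat $d=1$.

*The case $d=1$.* Since $G^x\subset L$, the space $E_x(\lambda)$ is spanned by the matrix coefficients of the irreducible $L$-submodules $U\subset V_\mu$, for $\mu\le\lambda$. Fix such a $U$, and let $\sigma$ be its highest weight.

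Recall that when $\mu\le\lambda$, every weight of $V_\mu$ is a weight of $V_\lambda$ [Hu, §21.3]. So $\sigma$ is a weight of $V_\lambda$, and we can choose a weight $\nu$ of $V_\lambda$ that is maximal among those in $\sigma+\sum_{i\in I}\mathbb Z_{\ge0}\alpha_i$. Then $\nu+\alpha_i$ is not a weight of $V_\lambda$ for any $i\in I$. Hence $\nu$ is the highest weight of one of the summands $U'$ in the chosen decomposition of $V_\lambda$.

We claim that $\nu$ is regular for $L$. By the fact just recalled, $V_\lambda$ has the same set of weights as the $\mathfrak g$-module $V_{\lambda-\rho}\otimes V_\rho$. By Weyl's character formula, the weights of $V_\rho$ are all the sums $\frac12\sum_{\beta>0}\pm\beta$. Changing the sign of $\alpha_i$ in such a sum shows that at least one of $\nu\pm\alpha_i$ is a weight of $V_\lambda$. For $i\in I$ it must be $\nu-\alpha_i$. Thus $\nu$ is the top of a nontrivial $\alpha_i$-string, and $\langle\nu,\alpha_i^\vee\rangle>0$. This proves the claim.

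Since $hB$ is general, $hv_\lambda^*$ is nonzero on the highest weight vector of $U'$. Apply Proposition 4(b) to the group $L$, its principal nilpotent $e_I$, the weight $\nu$ and the functional $hv_\lambda^*|_{U'}$. We have $\sigma\le\nu$ in the order of $L$. So on $L^{e_I}=G^x$, every matrix coefficient of $U$ has the form $g\mapsto(hv_\lambda^*)(gu)$ with $u\in U'$. It therefore lies in $F_x(hv_\lambda^*)$. This proves equality in (4).

Taking $\operatorname{Proj}$ gives $\overline{G^x}\cong P_{x,h}$. $\square$

**Remark.** For $x=e$, the proof of Proposition 4(a) produces a $\mathfrak g^e$-linear map $V_\lambda^*\to V_\mu^*$ sending $v_\lambda^*$ to any prescribed $\xi$. Hence $\operatorname{Ann}_{U(\mathfrak g^e)}(v_\lambda^*)$ annihilates $V_\mu^*$ for all $\mu\le\lambda$. This is an algebraic proof of both annihilator inclusions of [Ba1] for regular $\lambda$. We do not reprove them for singular $\lambda$, a case the Theorem does not require.
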